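\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator*{\med}{med}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\allowdisplaybreaks

\begin{document}

\title[]{Separating a spatial trend from a L\'evy-driven random field on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of a fixed nonparametric trend from one noisy, irregularly sampled realization of the trend plus a stationary random field. For L\'evy-driven Mat\'ern and invertible CARMA fields, observed ever more densely on an expanding region, we prove that consistent estimation is possible if and only if the driving noise has no Gaussian part and the trend is smoother than the moving average kernel. The L\'evy measure need not be known. Under additional moment and smoothness conditions, an even kernel need not be known either. We determine the minimax rate up to logarithmic factors. It depends on the activity of the small jumps and is attained by a nonlinear estimator, while no linear estimator is consistent in mean square. We also determine the minimax rate when the trend is stretched with the sampling region. It is polynomially faster than the rate of local polynomial regression, and for compound Poisson and variance gamma noise it equals, up to logarithms, the rate for independent errors.
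\end{abstract}

\keywords{irregularly spaced spatial data, L\'evy-driven moving average random field, minimax rate, trend estimation. \textit{MSC2020}: 62M30, 62G08, 62C20, 60G60}
\maketitle

\section{Introduction}

This paper asks when, and how accurately, a spatial trend can be told apart from a spatially correlated error on the basis of a single realization. We observe
\begin{equation}\label{model}
Y_i=m(X_i)+e(X_i)+\eps_i,\qquad i=1,\dots,n,
\end{equation}
at irregular sites $X_i$ in a region $R_n\subset\R^d$ of volume $A_n$. Here $m$ is an unknown smooth function, $e$ is a centered stationary random field, and the $\eps_i$ are measurement errors. A narrow local average of the data estimates $m+e$, and a wide one blurs $m$. For this reason the division between trend and correlation is commonly regarded as a modeling choice that the data cannot settle \cite{Cr}.

Kurisu and Matsuda \cite{KM} avoid the difficulty by stretching the trend together with $R_n$. They obtain a limit theory for local polynomial (LP) estimators, with L\'evy-driven moving average (MA) fields as their main examples. The cost is a trend that changes with $n$. In their Remark 2.2 they ask whether the fixed trend in \eqref{model} can be estimated consistently when the region expands and is filled in at the same time, and they anticipate a rate of the form $\sqrt{nh}$. We answer this question for L\'evy-driven MA fields $e=\phi*L$ whose kernel $\phi$ is of Mat\'ern or CARMA type.

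We make three contributions. First, we give a necessary and sufficient condition for consistent estimation. Let $s$ be the smoothness of $m$ and $\rho$ that of $\phi$. The trend can be estimated consistently if and only if $L$ has no Gaussian part and $s>\rho$ (Theorem \ref{thm:iff}). The estimator uses no information on the law of $L$. Under additional conditions it can dispense with $\phi$ as well (Theorem \ref{thm:blind}), so that the data alone determine the decomposition of $m+e$.

Second, we find the minimax rate. If the small jumps of $L$ have index $\alpha\in[0,2)$, then up to logarithmic factors the rate is
\[
\Big(\frac n{A_n}\Big)^{-(1-\frac\alpha2)\frac{t-\rho}{2t+d}},\qquad t=\min\Big\{s,\ \rho+\frac d\alpha\Big\}
\]
(Theorem \ref{thm:rate}). It is always slower than the rate for independent errors, and smoothness beyond $\rho+d/\alpha$ does not improve it.

Third, we return to the stretched trend of \cite{KM}. There LP estimators have effective sample size $A_n$, however many sites are sampled. For symmetric pure-jump noise we show that the optimal effective sample size is $A_n(n/A_n)^{\gamma}$, with an explicit $\gamma\in(0,1]$ (Theorem \ref{thm:stretch}). For compound Poisson and variance gamma noise $\gamma=1$, and spatial dependence costs at most a logarithmic factor.

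\subsection*{Connections to the literature}
The inconsistency of linear estimators under infill sampling is classical; see \cite{HW} for kernel regression and \cite{La96} for spatial data. For Gaussian fields the obstruction is equivalence of measures \cite{St}. Positive results on trends, such as \cite{KM,DH}, average the field over a growing window. The associated Gaussian limit theory is developed in \cite{La03,CSS,KKS,BK}. L\'evy-driven Mat\'ern and CARMA fields are studied in \cite{Bo,BM}. To our knowledge, neither the estimability of a fixed nonparametric trend nor the rates above have been established for these fields.

The closest phenomenon occurs in continuous time. A change of drift makes the law of a pure-jump L\'evy process singular \cite[Section 33]{Sa}, and parametric drifts can be estimated unusually fast from high-frequency data \cite{Ma,CG}. In those problems the increments of the process are observed without error. In ours the noise is seen only through a smoothing kernel and measurement error, and an infinite-dimensional trend can imitate its jumps.

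Our construction borrows several ideas. Whitening a L\'evy-driven field to expose its sparsity is the viewpoint of \cite{UT}, and local medians are used for heavy-tailed regression in \cite{DY,BCZ}. The phase of an empirical characteristic function is used in \cite{JC,DeH}, and \cite{JT} removes bias by combining several frequencies. Recovering a filter from higher cumulants goes back to \cite{LR,Gi}. Our lower bounds use a Bayesian shift in the spirit of the van Trees inequality \cite{GL}.

Section \ref{sec:set} gives the assumptions and Section \ref{sec:est} constructs the estimator. Sections \ref{sec:main} and \ref{sec:stretch} treat fixed and stretched trends, respectively, and Section \ref{sec:conc} concludes. All proofs are in the Appendix.

\subsection{Notation}
We write $\|x\|$ for the Euclidean norm, $\|f\|_q$ for the $L^q(\R^d)$ norm, $H^a$ for the $L^2$-Sobolev space, and $\F f(\omega)=\int e^{-\ii\omega\cdot x}f(x)dx$. The first coordinate vector is $\mathbf e_1$. Let $\Delta_yf(x)=f(x)-f(x-y)$. For $s>0$ and an integer $p>s$, put
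\[
[f]_s=\sup_{y\ne0}\|\Delta_y^pf\|_\infty/\|y\|^s .
\]
The H\"older--Zygmund space $\Cs^s$ consists of the continuous $f$ with $\|f\|_\infty+[f]_s<\infty$, and $\Cs^s(M)$ is its ball of radius $M$. Different choices of $p$ give equivalent norms. The principal argument is $\Arg$, with $\Arg0=0$. Positive constants $c,C$ may change from line to line. They may depend on the model and on $s,M,p$, but not on $n$ or on $m\in\Cs^s(M)$. We write $a_n\lesssim a_n'$ if $a_n\le Ca_n'$ for large $n$, and $\asymp$ for two-sided bounds.

\section{Settings}\label{sec:set}

This section specifies the three random ingredients of \eqref{model}. The sites, the field and the measurement errors are mutually independent throughout.

\subsection{Model}
The trend $m\in\Cs^s$ does not depend on $n$, except in Section \ref{sec:stretch}. We estimate $m(0)$; any other fixed point is treated in the same way.

\begin{assumption}\label{A1}
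The $\eps_i$ are i.i.d., centered and sub-Gaussian.
\end{assumption}

\subsection{Sampling design}
We use the mixed increasing domain design of \cite{La03,KM}. Let $R_n=\prod_{j=1}^d[-A_{n,j}/2,A_{n,j}/2]$ and $A_n=\prod_jA_{n,j}$.

\begin{assumption}\label{A2}
The sites are i.i.d.\ on $R_n$ with a density between $c/A_n$ and $C/A_n$. Moreover, $\min_jA_{n,j}\to\infty$ and $n/A_n\to\infty$.
\end{assumption}

None of our estimators uses the design density.

\subsection{Dependence structure}
Let $L$ be a centered homogeneous L\'evy random measure with Gaussian variance $\sigma_0^2\ge0$ and L\'evy measure $\nu$. Thus $L(f)=\int f\,dL$ satisfies
\[
Ee^{\ii L(f)}=\exp\int\Big\{-\frac{\sigma_0^2f(y)^2}2+\int\big(e^{\ii zf(y)}-1-\ii zf(y)\big)\nu(dz)\Big\}dy .
\]
The field is $e(x)=L(\phi(x-\cdot))$, and we always take jointly measurable versions. Our bounds are expressed through the truncated variance
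\[
V(u)=\sigma_0^2+\int\min(z^2,u^2)\,\nu(dz).
\]

\begin{assumption}\label{A3}
\begin{itemize}
\item[(i)] $0<V(\infty)<\infty$.
\item[(ii)] The kernel $\phi$ is real and integrable, with $\int\phi=1$. For some $\rho,c_0>0$ and $r=d+\rho$, the function $\F\phi$ extends holomorphically to $\{\zeta\in\mathbb C^d:\|\mathrm{Im}\,\zeta\|<c_0(1+\|\mathrm{Re}\,\zeta\|)\}$, and $|\F\phi(\zeta)|\asymp(1+\|\zeta\|)^{-r}$ on this set.
\end{itemize}
\end{assumption}

\begin{remark}[Examples]
Condition (ii) holds for the Mat\'ern kernels $\F\phi(\omega)=(1+\|\omega\|^2/\omega_0^2)^{-r/2}$, $r>d$. The case $\rho=1$ is the exponential, or CAR(1), kernel. An isotropic CARMA kernel \cite{BM} with real roots is a finite combination of exponential kernels. At infinity its transform is $(\zeta\cdot\zeta)^{-(d+1)/2}$ times a nonzero power series in $(\zeta\cdot\zeta)^{-1}$. After normalization it therefore satisfies (ii) whenever it is invertible, meaning that $\F\phi$ has no real zero.
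\end{remark}

\section{Construction of the estimator}\label{sec:est}

Fix an integer $p>\max(s,r)$ and a sequence $\lambda\to\infty$ with $\lambda\le n/A_n$. For the rate results we take $\lambda=n/A_n$. Put
\[
b=2\lceil(\log\lambda)^2\rceil+1,\qquad \delta_0=1/\lfloor(\lambda/b)^{1/d}\rfloor,\qquad W=[-2b,2b]^d .
\]
A quantity is called \emph{negligible} if it is $O(\lambda^{-k})$ for every $k$; an example is $e^{-cb}$. There are two tuning parameters, a bandwidth $\delta$ and a jump size $u$.

\smallskip\noindent\emph{Interpolation.}
Choose finitely many disjoint balls in the unit cube with the following property: any selection of one point from each ball is unisolvent for polynomials of degree less than $p$, with uniformly bounded Lagrange polynomials. Small balls around a fixed unisolvent set will do. Divide $W$ into cubes of side $\delta_0$, and place a scaled copy of these balls in each cube. A point set is \emph{admissible} if it meets every ball. In that case, select one point in each ball by a rule that uses only the locations. Let $\Pi$ be the resulting piecewise polynomial interpolation operator, extended by zero outside $W$.

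Set $\hat f=\Pi Y$ if the sites are admissible, and $\hat f=0$ otherwise. When $W\subset R_n$, a union bound gives
\begin{equation}\label{adm}
P(\text{the sites are not admissible})\lesssim \mathrm{vol}(W)\,\delta_0^{-d}e^{-cb}.
\end{equation}

\smallskip\noindent\emph{Whitening.}
Let $K^0$ be a smooth probability density supported in $\{\|x\|\le1/p\}$. Put $K=\sum_{k=1}^p(-1)^{k+1}\binom pkk^{-d}K^0(\cdot/k)$ and $K_\delta=\delta^{-d}K(\cdot/\delta)$. Then $K$ is supported in the unit ball, $\int K=1$, and $\|K_\delta*f-f\|_\infty\le\delta^s[f]_s$. Define
\begin{equation}\label{w}
\F w(\omega)=\delta^d\,\F K(\delta\omega)/\F\phi(\omega),\qquad Z=w*\hat f .
\end{equation}
Since $\phi*w=K(\cdot/\delta)$, a jump of $L$ of size $z$ appears in $Z$ as a spike $zK(\cdot/\delta)$ at the location of the jump.

\smallskip\noindent\emph{Medians.}
To isolate the spikes, let
\[
S(x)=\med_{1\le j\le b}\Delta_{y_j}^pZ(x),\qquad y_j=2\delta(pb+j)\mathbf e_1 .
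\]
The integers $k(pb+j)$, $1\le k\le p$, $1\le j\le b$, are distinct. Hence the points $x-ky_j$ are at distance at least $2\delta$ from each other, and all lie at least $2\delta$ to the left of $x$.

\smallskip\noindent\emph{Phases.}
For $0\le j\le b$, define $\varsigma_j\in[1/b,1]$, weights $a_j$ and frequencies $\theta_j$ by
\[
\varsigma_j^2=\frac{1+b^{-2}}2+\frac{1-b^{-2}}2\cos\frac{j\pi}b,\qquad
a_j=\prod_{k\ne j}\frac{\varsigma_k^2}{\varsigma_k^2-\varsigma_j^2},\qquad \theta_j=\frac{\varsigma_j}{bu}.
\]
Our estimator is
\begin{equation}\label{mhat}
\hat m(x)=\delta^{-d}\Big\{\phi*(Z-S)(x)+\sum_{j=0}^b\frac{a_j}{\theta_j}\Arg\big(\phi*e^{\ii\theta_jS}\big)(x)\Big\}.
\end{equation}

The term $\delta^{-d}\phi*Z=K_\delta*\hat f$ is an ordinary smoother of $m+e$. Subtracting $\delta^{-d}\phi*S$ removes the field, but it also removes the errors in $S$, and their sum need not be small. The phases put these errors back. As the proof shows, they respond almost linearly to perturbations of size $O(u)$ and only boundedly to large jumps.

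\section{Main results}\label{sec:main}

The positive results of this section rest on the following risk bound, which holds for every L\'evy measure allowed by Assumption \ref{A3}.

\begin{proposition}\label{prop}
Let Assumptions \ref{A1}--\ref{A3} hold, and let $s>\rho$ and $W\subset R_n$. Suppose that $\delta\le b^{-1}$, $u\le b^{-2}$, and
\begin{equation}\label{tune}
b^{s+1}\delta^{-\rho}\big\{\delta^s+(\lambda\delta^d)^{-1/2}\big\}\le u,\qquad \delta^dV(u)/u^2\to0 .
\end{equation}
Then there are numbers $c_n$, determined by the tuning and the law of $L$, such that for every $M$
\[
\sup_{m\in\Cs^s(M)}\ \sup_{\|x\|\le b/2}E|\hat m(x)-m(x)-c_n|\lesssim V(b^2u)^{1/2}.
\]
If $\nu$ is symmetric, then $c_n=0$.
\end{proposition}

\subsection{Existence of consistent estimators}

\begin{theorem}[Estimability of a fixed trend]\label{thm:iff}
Let Assumptions \ref{A1}--\ref{A3} hold and let $s>0$. There are estimators that converge in probability to $m(0)$ for every $m\in\Cs^s$ if and only if
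\[
\sigma_0=0\quad\text{and}\quad s>\rho .
\]
In that case they can be chosen independently of the law of $L$, with mean absolute error tending to zero uniformly on every ball $\Cs^s(M)$.
\end{theorem}

The necessity holds even if everything except $m$ is known. Conversely, a little more smoothness and more moments make it unnecessary to know $\phi$.

\begin{theorem}[Unknown kernel]\label{thm:blind}
Fix a positive integer $p$ and an odd integer $k\ge3$. There are estimators, depending only on the data, $R_n$, $p$ and $k$, with the following property. They converge in probability to $m(0)$ whenever Assumptions \ref{A1}--\ref{A3} hold, $\sigma_0=0$, $\phi$ is even, $r<p$, $\int z^{2k+2}\nu(dz)<\infty$, and $m\in\Cs^s$ for some $s>\rho+d/k$.
\end{theorem}

\begin{remark}[Linear estimators]\label{rem:lin}
The mean squared error of an estimator that is linear in $Y_1,\dots,Y_n$ is unchanged when $L$ is replaced by Gaussian noise of the same variance. By Theorem \ref{thm:iff}, no such estimator is mean square consistent on $\Cs^s$. This includes LP estimators with any deterministic bandwidths.
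\end{remark}

\begin{remark}[The role of the design]
The necessity in Theorem \ref{thm:iff} holds for any design, and the sufficiency uses only admissibility. The theorem therefore also covers deterministic sites that become dense in every bounded set, in the spirit of \cite{LT}.

Neither infill nor expansion can be dropped. If $n/A_n$ is bounded and the $\eps_i$ are nondegenerate Gaussian, a compactly supported trend has bounded Kullback--Leibler divergence from the zero trend. If $R_n$ stays bounded and $\phi$ is a Mat\'ern kernel, an extra jump outside the region looks like a smooth trend inside it, and the proof of necessity applies.
\end{remark}

\subsection{Minimax rate}

\begin{assumption}\label{A4}
We have $\sigma_0=0$. On $0<|z|\le1$, the measure $\nu$ has a density $\asymp|z|^{-1-\alpha}$ for some $\alpha<2$. The $\eps_i$ are Gaussian with positive variance.
\end{assumption}

This includes compound Poisson noise with $\alpha<0$, variance gamma noise ($\alpha=0$), normal inverse Gaussian noise ($\alpha=1$) and tempered stable noise ($0<\alpha<2$). Write $\alpha_+=\max(\alpha,0)$ and $d/0=\infty$.

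\begin{theorem}[Minimax rate for a fixed trend]\label{thm:rate}
Let Assumptions \ref{A1}--\ref{A3} and \ref{A4} hold, and let $s>\rho$ and $M>0$. Put $\lambda=n/A_n$, and suppose that $\min_jA_{n,j}\ge9(\log\lambda)^2$. Define
\[
t=\min\Big\{s,\ \rho+\frac d{\alpha_+}\Big\},\qquad \gamma_0=\Big(1-\frac{\alpha_+}2\Big)\frac{t-\rho}{2t+d}.
\]
Then, with the infimum taken over all estimators,
\[
\lambda^{-\gamma_0}(\log\lambda)^{-C}\lesssim\inf_{\tilde m}\sup_{m\in\Cs^s(M)}E|\tilde m-m(0)|\lesssim\lambda^{-\gamma_0}(\log\lambda)^{C}.
\]
The upper bound is attained by $\hat m(0)-c_n$ with $\delta=\lambda^{-1/(2t+d)}$ and $u=2b^{s+1}\delta^{t-\rho}$.
\end{theorem}

For symmetric $\nu$ the optimal estimator depends on $\nu$ only through $t$. For asymmetric $\nu$ the same is true of the estimator $\hat m(x)-\hat m(0)$ of a contrast, because $c_n$ cancels.

The exponent can be read as follows. At resolution $\delta$, the trend hides jumps smaller than $\delta^{s-\rho}$, the measurement errors hide jumps smaller than $\delta^{-\rho}(\lambda\delta^d)^{-1/2}$, and jumps smaller than $\delta^{d/\alpha_+}$ hide one another. The best resolution leaves jumps below $u\approx\delta^{t-\rho}$ unresolved, and the resulting error is about $u^{1-\alpha_+/2}$. For the exponential kernel in the plane, $\gamma_0=(s-1)/(2s+2)$ under variance gamma noise, while $\gamma_0=1/8$ for all $s\ge3$ under normal inverse Gaussian noise.

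\section{Minimax rate for a stretched trend}\label{sec:stretch}

We now consider the homoscedastic case of the model of \cite{KM}. Let $R_n$ be a cube of side $\ell=A_n^{1/d}$, and let
\begin{equation}\label{model2}
Y_i=m(X_i/\ell)+e(X_i)+\eps_i .
\end{equation}
With $\lambda=n/A_n$, define
\[
\gamma=\frac{d(2-\alpha_+)}{2d+\alpha_+(2\rho+d)},\qquad h=(A_n\lambda^{\gamma})^{-1/(2s+d)},\qquad H=\ell h .
\]
Here $h$ is a bandwidth on the scale of $m$, and $H$ is the same bandwidth in the original coordinates.

\begin{theorem}\label{thm:stretch}
In the model \eqref{model2}, let Assumptions \ref{A1}--\ref{A3} and \ref{A4} hold with $\nu$ symmetric, and let $s,M>0$. Suppose that $\lambda\ge n^{c}$ for some $c>0$, that $H\to\infty$, and that $H^s\ge\lambda^{(r-s)/d}$. Then
\[
(A_n\lambda^\gamma)^{-\frac s{2s+d}}(\log n)^{-C}\lesssim\inf_{\tilde m}\sup_{m\in\Cs^s(M)}E|\tilde m-m(0)|\lesssim(A_n\lambda^\gamma)^{-\frac s{2s+d}}(\log n)^{C}.
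\]
The upper bound is attained by $\delta^{-d}K_H*\phi*(Z-S)(0)$, computed with
\[
W=[-\lceil H\rceil-2b,\lceil H\rceil+2b]^d,\qquad \delta=b^{-1}\lambda^{-\alpha_+/(2d+\alpha_+(2\rho+d))}.
\]
\end{theorem}

A growing window is also required in \cite{KM}. The last condition on $H$ is automatic when $s\ge r$. For any $s$, all three conditions hold if $\lambda$ is a sufficiently small positive power of $n$.

\begin{remark}[Comparison with LP estimators]
No linear estimator has maximal root mean squared error of smaller order than $A_n^{-s/(2s+d)}$. Indeed, as in Remark \ref{rem:lin} we may take $L$ Gaussian. Let $h_0=A_n^{-1/(2s+d)}$, and let $\psi$ be a smooth bump with $\psi(0)=1$. By the Cameron--Martin formula, the mean functions $0$ and $ch_0^s\,\phi*\psi(\cdot/(\ell h_0))$ have Kullback--Leibler divergence $O(h_0^{2s+d}A_n)=O(1)$. Theorem \ref{thm:stretch} thus improves on every linear estimator by a power of $n/A_n$. When $\alpha\le0$, its rate is $n^{-s/(2s+d)}$ up to logarithms.
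\end{remark}

\section{Conclusion}\label{sec:conc}

For the L\'evy-driven fields considered here, a Gaussian component is the only obstruction to separating a sufficiently smooth trend from the field. In its absence, we have found the optimal rates for a fixed trend and, under symmetric noise, for a stretched one. Our upper and lower bounds differ by logarithmic factors. The rate-optimal estimators use $\phi$, $s$ and $\alpha$, and for unknown $\phi$ we have proved only consistency. Adaptive rates and confidence intervals remain open.

\appendix

\section{Proof of Proposition \ref{prop}}\label{app:A}

We use Lemmas \ref{L:ker}--\ref{L:cheb} of Appendix \ref{app:tools}. By \eqref{tune}, for large $n$ we have $u\ge\lambda^{-1/2}$ and $\delta\ge\delta_0\ge\lambda^{-1/d}$. So negligible terms remain negligible after multiplication by powers of $b$, $1/u$ and $1/\delta$. Also $V(u)\ge u^2V(1)$, which gives $u\lesssim V(b^2u)^{1/2}$.

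Until the end of Step 5 we condition on admissible sites. All bounds are uniform over such sites. Fix $\|x_0\|\le b/2$ and put $G(x)=\phi(x_0-x)$.

\medskip\noindent(Step 1) \emph{Decomposition of $Z$.}
Let $m^\flat$ equal $\Pi m$ on $W$ and $m$ elsewhere. Let $\mu_u=\int_{|z|>u}z\,\nu(dz)$. Then
\begin{equation}\label{dec}
Z=Z_m+Z_\eps+D+\xi-\delta^d\mu_u,
\end{equation}
where
\begin{gather*}
Z_m=w*m^\flat,\qquad Z_\eps=w*\Pi\eps,\qquad \xi(x)=L\big(K((x-\cdot)/\delta)\big)+\delta^d\mu_u,\\
D=w*\{1_W(\Pi e-e)\}-w*\{1_{W^c}(m+e)\}.
\end{gather*}
Since $\|y_j\|\lesssim b\delta\le1$, Lemmas \ref{L:ker} and \ref{L:int}(i) give
\begin{equation}\label{Zm}
\max_j\|\Delta_{y_j}^pZ_m\|_\infty\lesssim[m]_s\,b^s\delta^{s-\rho}.
\end{equation}
By \eqref{tune}, the left side is at most $u$ for large $n$. By Lemma \ref{L:int}(ii), $Z_\eps(x)$ is sub-Gaussian with variance proxy at most $C\delta_0^d\|w\|_2^2\lesssim u^2/b$. Hence $P(|Z_\eps(x)|>u)$ is negligible.

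By Lemma \ref{L:int}(iii), the first term of $D(x)$ has variance at most $C\delta_0^{2r}\|w\|_2^2\lesssim\delta^du^2/b$. The second term is negligible in mean square when $x$ is at distance at least $b/4$ from $W^c$. Thus $D^*(x)=\max_j|\Delta_{y_j}^pD(x)|$ satisfies
\begin{equation}\label{D}
ED^*(x)^2\lesssim\delta^du^2,\qquad\|x\|\le b .
\end{equation}
For all $x$, the terms in \eqref{dec} have second moments bounded by a power of $\lambda$, and $\int_{\|x\|>b}|G|$ is negligible. The region $\|x\|>b$ therefore contributes negligibly whenever we integrate \eqref{D} or \eqref{trunc} below against $|G|$.

\medskip\noindent(Step 2) \emph{The L\'evy term.}
The variable $\xi(x)$ depends only on $L$ in the ball of radius $\delta$ about $x$. It is the sum of two terms. One comes from the Gaussian part and the compensated jumps with $|z|\le u$; it is centered, with variance $O(\delta^dV(u))$. The other is a sum over the jumps with $|z|>u$; it vanishes except with probability $O(\delta^dV(u)/u^2)$. By \eqref{tune}, $\xi(x)/u\to0$ in probability.

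Let $\chi(\theta)=Ee^{\ii\theta\xi(x)}$, which does not depend on $x$. For large $n$ and $0<\theta\le1/u$,
\begin{equation}\label{chi}
|\chi(\theta)-1|\le\tfrac14,\qquad E|e^{\ii\theta\xi(x)}-\chi(\theta)|^2\le-2\log|\chi(\theta)|\lesssim\delta^d\theta^2V(1/\theta).
\end{equation}
The last inequality follows from the L\'evy--Khintchine formula.

\medskip\noindent(Step 3) \emph{The error of the median.}
Put $\tau=S-\xi$, that is,
\[
\tau(x)=\med_j\Big\{\Delta^p_{y_j}(Z_m+Z_\eps+D)(x)+\sum_{k=1}^p(-1)^k\binom pk\xi(x-ky_j)\Big\}.
\]
Define $\tau^0$ by the same formula without $D$, so that $|\tau-\tau^0|\le D^*$.

The $b$ events $\{\max_{1\le k\le p}|\xi(x-ky_j)|\le u\}$ are independent, and their probabilities tend to one. By Hoeffding's inequality, more than half of them occur except with negligible probability. Combined with Step 1, this shows that $P(|\tau^0(x)|>C_0u)$ is negligible for $C_0=2^{p+2}$. Set $\bar\tau=\tau1\{|\tau|\le2C_0u\}$. Then
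\[
|\tau-\bar\tau|\le2|\tau^0|1\{|\tau^0|>C_0u\}+2D^*1\{D^*>C_0u\}.
\]
The Cauchy--Schwarz inequality for the first term and \eqref{D} for the second give
\begin{equation}\label{trunc}
E|\tau(x)-\bar\tau(x)|\lesssim\delta^du,\qquad\|x\|\le b .
\end{equation}

\medskip\noindent(Step 4) \emph{Factorization of the characteristic function.}
Let $\theta$ be one of the $\theta_j$, so that $bu\le1/\theta\le b^2u$. With $B(\theta)=\int Ge^{\ii\theta\bar\tau}$, we have
\[
\int Ge^{\ii\theta S}=\chi(\theta)B(\theta)+I_1+I_2+I_3,
\]
where
\begin{gather*}
I_1=\int Ge^{\ii\theta\tau^0}\{e^{\ii\theta\xi}-\chi(\theta)\},\qquad
I_2=\int G\{e^{\ii\theta\tau}-e^{\ii\theta\tau^0}\}\{e^{\ii\theta\xi}-\chi(\theta)\},\\
I_3=\chi(\theta)\int G\{e^{\ii\theta\tau}-e^{\ii\theta\bar\tau}\}.
\end{gather*}
Suppose that $\|x-x'\|>2\delta$, and order the two points so that $x\cdot\mathbf e_1\ge x'\cdot\mathbf e_1$. Both $\tau^0(x)$ and $\tau^0(x')$ are functions of $\eps$ and of $L$ on $\{y:y\cdot\mathbf e_1\le x\cdot\mathbf e_1-\delta\}$. Hence $\xi(x)$ is independent of $(\tau^0(x),\tau^0(x'),\xi(x'))$, and the integrands of $I_1$ at $x$ and $x'$ are orthogonal. By \eqref{chi},
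\[
E|I_1|^2\lesssim\delta^d\|G\|_2^2\cdot\delta^d\theta^2V(b^2u).
\]
By \eqref{D}, \eqref{chi} and \eqref{trunc},
\[
E|I_2|\lesssim\theta u\delta^{d/2}\cdot\delta^{d/2}\theta V(b^2u)^{1/2},\qquad E|I_3|\lesssim\theta\delta^du .
\]
Since $\theta u\le1$, we obtain $E|I_1+I_2+I_3|\lesssim\theta\delta^dV(b^2u)^{1/2}$.

The function $B$ is entire. As $\int G=1$ and $|\bar\tau|\le2C_0u$, we have $|B(\zeta)-1|\le1/4$ for complex $|\zeta|\le c/u$. In particular $\chi(\theta)B(\theta)$ has real part at least $7/16$. The function $\Arg$ is bounded, and it is Lipschitz on $\{\mathrm{Re}\,\zeta\ge1/4\}$. So for every complex number $I$,
\begin{equation}\label{arg}
\big|\Arg\{\chi(\theta)B(\theta)+I\}-\Arg\chi(\theta)-\Arg B(\theta)\big|\le C|I| .
\end{equation}

\medskip\noindent(Step 5) \emph{Extrapolation to frequency zero.}
The function
\[
\Lambda(\zeta)=\frac{\Log B(\zeta)-\Log B(-\zeta)}{2\ii\zeta}
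\]
is even and holomorphic on $|\zeta|\le c/u$, where it is $O(u)$ by the maximum principle. It satisfies $\Lambda(0)=\int G\bar\tau$ and $\Lambda(\theta_j)=\Arg B(\theta_j)/\theta_j$. By Cauchy's estimates, its Taylor remainder after degree $2b$ is $O(u(cb)^{-2b})$ on $|\zeta|\le1/(bu)$. Lemma \ref{L:cheb} now shows that $\sum_ja_j\Lambda(\theta_j)-\int G\bar\tau$ is negligible.

Define
\[
c_n=-\mu_u+\delta^{-d}\sum_ja_j\Arg\chi(\theta_j)/\theta_j .
\]
This is zero for symmetric $\nu$, since then $\mu_u=0$ and $\chi(\theta_j)>0$. Note that $Z-S+\tau=Z-\xi$. Combining Step 4, \eqref{trunc}, \eqref{dec} and $\sum|a_j|\le9$, we get
\[
E\big|\hat m(x_0)-c_n-\delta^{-d}\phi*(Z_m+Z_\eps+D)(x_0)\big|\lesssim V(b^2u)^{1/2}.
\]
Since $\phi*w=\delta^dK_\delta$, the last term inside the absolute value is $K_\delta*(\hat f-e)(x_0)$. Lemma \ref{L:int} yields
\begin{equation}\label{lin}
E|K_\delta*(\hat f-e)(x_0)-m(x_0)|\lesssim\delta^s+(\delta_0^{d/2}+\delta_0^r)\|K_\delta\|_2\lesssim u .
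\end{equation}
Finally, $\hat m=0$ when the sites are not admissible, and $|c_n|$ is bounded by a power of $\lambda$. By \eqref{adm}, that event contributes negligibly. \qed

\section{Proofs for Section \ref{sec:main}}

\subsection{Proof of Theorem \ref{thm:iff}}

\noindent(Step 1) \emph{Sufficiency.}
Let $\sigma_0=0$ and $s>\rho$. We may lower $s$ so that $s\le r$, and then any $p>r$ can be used. Put
\begin{equation}\label{slow}
T=\big\lfloor\tfrac18\min\{n/A_n,A_{n,1},\dots,A_{n,d}\}\big\rfloor,\quad
\lambda=\log T,\quad\delta=e^{-\sqrt{\log\lambda}},\quad u=b^{-3}.
\end{equation}
Then $\delta$ tends to zero faster than any power of $1/b$ and more slowly than any power of $1/\lambda$. So Proposition \ref{prop} applies, and $V(b^2u)=V(1/b)\to0$ by dominated convergence. To remove $c_n$, let
\begin{equation}\label{mcheck}
\check m=\hat m(0)-\int K_{b/2}(x)\{\hat m(x)-K_\delta*\hat f(x)\}\,dx .
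\end{equation}
By Proposition \ref{prop} and \eqref{lin}, $\check m-m(0)$ differs from $\int K_{b/2}\cdot(K_\delta*e)$ by $O(V(1/b)^{1/2})$ in mean. By Young's inequality, that integral has variance $O(b^{-d})$. This proves sufficiency, uniformly on balls.

\medskip\noindent(Step 2) \emph{Necessity.}
Suppose that $\tilde m_n$ is consistent for every $m\in\Cs^s$. We construct a possibly random trend $m^*\in\Cs^s$, independent of everything else, with two properties. First, $|m^*(0)|\ge2c>0$. Second, $m^*+e$ has the law that $e$ has after the law of $L$ is reweighted by a density $J$ that does not depend on $n$. Given these properties,
\[
P_{m^*}(|\tilde m_n|>c)=E_{m=0}\big[J\,1\{|\tilde m_n|>c\}\big]\to0 ,
\]
because $J$ is integrable. But the left side tends to one by consistency and dominated convergence, a contradiction.

If $\sigma_0>0$, take $m^*=\phi*\psi$ with $\psi\in C_c^\infty$ and $m^*(0)\ne0$. The Cameron--Martin formula for the Gaussian part of $L$ supplies $J$.

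If $\sigma_0=0$ and $s\le\rho$, then $\nu\ne0$, and $\phi\in\Cs^s$ by Lemma \ref{L:ker}. Choose a bounded set $\Gamma$ of pairs $(y,z)$, of finite positive measure $|\Gamma|$ under $dy\,\nu(dz)$, on which $|z\phi(-y)|$ is bounded away from zero. Draw $(y,z)$ from the normalized measure on $\Gamma$, and put $m^*=z\phi(\cdot-y)$. Adding $m^*$ to $e$ amounts to adding the jump $(y,z)$ to $L$. By the Mecke equation \cite[Theorem 4.1]{LP}, we can take $J$ to be the number of jumps of $L$ in $\Gamma$, divided by $|\Gamma|$. \qed

\subsection{Proof of Theorem \ref{thm:blind}}
We keep the tuning \eqref{slow}, and we may assume that $\rho+d/k<s\le r$. Let $\eta=e^{-\sqrt{\log T}}$. For any $c,C>0$, both $\eta^c$ and $T^{-c}\eta^{-C}$ are negligible. We estimate $\phi$ with negligible error and insert the estimate into \eqref{mcheck}.

\medskip\noindent(Step 1) \emph{A cumulant that identifies $\phi$.}
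Let $f=m+e$, $\nabla_\eta=(\Delta_{\eta\mathbf e_1}\Delta_{-\eta\mathbf e_1})^p$ and $\Theta=\nabla_\eta\phi$. Let $U$ be uniform on $[-T,T]^d$ and independent of $e$. Denote by $Q(x)$ the joint cumulant of $f(U+x)$ and $k$ copies of $\nabla_\eta f(U)$. By stationarity, $e(U+\cdot)$ is independent of $m(U+\cdot)$, so their cumulants add. Since $\|\nabla_\eta m\|_\infty\lesssim\eta^s$ and $\Theta$ is even,
\[
Q(x)=\Big(\int z^{k+1}\nu(dz)\Big)\,(\Theta^k*\phi)(x)+O(\eta^{ks}).
\]
The first factor is positive because $k$ is odd.

As $\phi$ is even, $\F\phi$ is real and therefore positive. Hence $\F\Theta(\omega)=(2-2\cos\eta\omega_1)^p\F\phi(\omega)\ge0$, and $\F\phi\gtrsim\eta^r$ on $\|\omega\|\le1/\eta$. Now $\int\Theta^k$ is a constant multiple of the $k$-fold convolution of $\F\Theta$ at zero. Restricting each factor to $\|\omega\|\le1/\eta$ and rescaling gives
\[
\int\Theta^k\gtrsim\eta^{kr-(k-1)d}=\eta^{k\rho+d}.
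\]
By Lemma \ref{L:ker}, the function $\F\Theta$ and its first derivatives divided by $\eta$ are bounded by $C\min(1,\eta\|\omega\|)^p(1+\|\omega\|)^{-r}$. Fourier inversion and Plancherel's theorem give $\|\Theta\|_\infty\lesssim\eta^\rho$ and $\int\Theta(y)^2(1+\|y\|/\eta)^2dy\lesssim\eta^{2\rho+d}$. Therefore
\[
\int|\Theta(y)|^k(1+\|y\|/\eta)^2dy\lesssim\eta^{k\rho+d}.
\]
The kernel $\phi$ is H\"older continuous and $k(s-\rho)>d$. It follows that, uniformly in $x$,
\begin{equation}\label{cum}
Q(x)=Q_0\{\phi(x)+O(\eta^c)\}\quad\text{for a number }Q_0\gtrsim\eta^{k\rho+d}.
\end{equation}

\medskip\noindent(Step 2) \emph{Estimation of $Q$.}
Interpolate the data on $[-4T,4T]^d$ with cubes of side $1/\lfloor T^{1/(2d)}\rfloor$. The sites are admissible for this grid with probability tending to one, and we condition on them. Convolve the interpolant with $K_{T^{-1/(4d)}}$, and call the result $\bar f$.

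For $x\in[-3T,3T]^d$, the error $\bar f(x)-f(x)$ has two parts. One is sub-Gaussian with variance proxy $O(T^{-1/4})$. The other is a combination of increments $f(X_i)-f(x)$ with $\|X_i-x\|\lesssim T^{-1/(4d)}$, whose weights have bounded absolute sum. The moment--cumulant formula gives $E|L(v)|^{2k+2}\lesssim(\|v\|_2+\|v\|_\infty)^{2k+2}$. Since $m$ and $\phi$ are H\"older continuous and $\phi$ decays exponentially, $E|\bar f(x)-f(x)|^{2k+2}\lesssim T^{-c}$.

For $\|x\|\le b$, consider the empirical moments
\[
(2T)^{-d}\int_{[-T,T]^d}\{\nabla_\eta\bar f(y)\}^i\,\bar f(y+x)^j\,dy,\qquad 0\le i\le k,\quad j\in\{0,1\}.
\]
By H\"older's inequality, replacing $\bar f$ by $f$ changes them by $O(T^{-c})$ in mean. The same is true of truncating $\phi$ at radius $\sqrt T$. After these changes the integrand has bounded variance and dependence range $O(\sqrt T)$. Each empirical moment is therefore within $O(T^{-c})$, in mean, of the corresponding moment of $(\nabla_\eta f(U),f(U+x))$.

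Let $\hat Q(x)$ be the cumulant computed from the empirical moments. It is linear in those with $j=1$, with coefficients that are polynomials in those with $j=0$. Hence $\int_{\|x\|\le b}|\hat Q-Q|=O_P(b^dT^{-c})$. Define
\[
\phi^*(x)=\hat Q(x)1\{\|x\|\le b\}\Big/\int_{\|y\|\le b}\hat Q(y)\,dy .
\]
By \eqref{cum} and the decay of $\phi$, the error $\|\phi^*-\phi\|_1$ is negligible in probability.

\medskip\noindent(Step 3) \emph{Substitution.}
Define $w^*$ by $\F w^*(\omega)=\delta^d\F K(\delta\omega)1\{\|\omega\|\le\lambda\}/\F\phi^*(\omega)$, and compute \eqref{mcheck} with $(\phi^*,w^*)$ in place of $(\phi,w)$. If a denominator vanishes, set the estimator to zero.

We have $\F\phi\gtrsim\lambda^{-r}$ on $\|\omega\|\le\lambda$, and the $L^2$ norm of $\F w$ outside this ball is negligible. So $\|w^*-w\|_2$ is negligible in probability. Since $\|\hat f\|_2=O_P(b^{d/2})$, the functions $Z$ and $S$ are uniformly $O_P(\lambda^C)$, and their changes are uniformly negligible in probability. The changes in $\phi*(Z-S)$ and in all $\phi*e^{\ii\theta_jS}$ are then uniformly negligible as well. The latter can be absorbed into $I$ in \eqref{arg}. The bounds that proved the consistency of $\check m$ thus acquire only an additional $o_P(1)$ term. \qed

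\subsection{Two lower bounds}
In this subsection Assumptions \ref{A1}--\ref{A3} and \ref{A4} hold, and $\lambda=n/A_n$. For $\ell\ge1$, let $\mathcal R_n(\ell)$ be the minimax mean absolute error for $m(0)$ over $\Cs^s(M)$ when the trend is $m(\cdot/\ell)$. The next lemma trades a change of the trend against changes in the jump sizes.

\begin{lemma}\label{L:shift}
Let $0<v\le1/2$. Let $\{x_l\}$ be a Poisson process on $\R^d$ with intensity $N=c_1v^{-\alpha}$, where $c_1>0$ is a small constant depending on $\nu$. Let a real function $F$, numbers $\beta_l$ (finitely many of them nonzero) and an event $\Omega$ be determined by $\{x_l\}$. Suppose that on $\Omega$
\begin{equation}\label{cost}
\|F(\ell\,\cdot)\|_{H^{s+d/2}}^2+v^{-2}\sum_l\beta_l^2+\lambda\Big\|F-\sum_l\beta_l\phi(\cdot-x_l)\Big\|_2^2\le C_1 .
\end{equation}
Then $\mathcal R_n(\ell)\ge cE[|F(0)|1_\Omega]$, where $c$ depends on $C_1$ but not on $n$, $\ell$ or $v$.
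\end{lemma}

\begin{proof}
Let $\varpi(x)=\cos^2(\pi x/2)$ on $[-1,1]$. All the variables $U_{jk}$ and $U_l$ below are independent with density $\varpi$; we write $U$ for the whole family.

Take a sufficiently regular, compactly supported orthonormal wavelet basis $\{\psi_{jk}\}_{j\ge0}$, with the scaling functions included at level $0$. For $f=\sum2^{-j(s+d/2)}f_{jk}\psi_{jk}$, the $\Cs^s$ norm and the $H^{s+d/2}$ norm are equivalent to the supremum norm and the Euclidean norm of $(f_{jk})$, respectively \cite{Me}. Give $m$ the prior $c_2\sum2^{-j(s+d/2)}U_{jk}\psi_{jk}$. For small $c_2$ it is supported in $\Cs^s(M)$.

For small $c_1$, the measure $\nu$ dominates $N$ times the law of $v(3+U_l)/2$. So we may write $L$ as an independent sum of a remainder and a compound Poisson measure with jumps $v(3+U_l)/2$ at the points $x_l$. Condition on the remainder, the $x_l$ and the sites. Given $U$, the data are then Gaussian with a mean that is affine in $U$.

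Let $F_1=F-\sum\beta_l\phi(\cdot-x_l)$. On $\Omega$, Markov's inequality gives $\sum_iF_1(X_i)^2\le C$ with probability at least $1/2$ over the sites. Work on this event. Let $U'$ be the translate of $U$ that adds $c_3F$ to the trend and subtracts $c_3\beta_l$ from the jump at $x_l$. By \eqref{cost}, the translation has Euclidean norm $O(c_3)$. It changes the mean of the data by the vector $(c_3F_1(X_i))_i$, whose norm is also $O(c_3)$.

Since $\sqrt\varpi\in H^1(\R)$ and squared Hellinger distances are subadditive over products, the laws of $U$ and $U'$ are within $O(c_3)$ in total variation. The same holds for two Gaussian laws whose means differ by the vector above. Hence, for small $c_3$, the laws of $(U,Y)$ and $(U',Y)$ are within $1/2$.

It follows that the error $\mathcal E=\tilde m-m(0)$ of any estimator and its translate $\mathcal E-c_3F(0)$ have laws within $1/2$. They cannot both be smaller than $c_3|F(0)|/2$ in absolute value. So $|\mathcal E|\ge c_3|F(0)|/2$ with conditional probability at least $1/4$. Taking expectations bounds the Bayes risk from below.
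\end{proof}

\begin{lemma}\label{L:low}
\begin{itemize}
\item[(i)] If $s>\rho$, then $\mathcal R_n(1)\gtrsim\lambda^{-(1-\alpha_+/2)(s-\rho)/(2s+d)}$.
\item[(ii)] Let $\gamma$ be as in Section \ref{sec:stretch}, and fix $\psi\in C_c^\infty$. If $1\le H\le\ell\le\lambda^C$ and $\lambda^{-\gamma/2}H^{-d/2}\le(H/\ell)^s$, then
\[
\mathcal R_n(\ell)\gtrsim b^{-r/d}\lambda^{-\gamma/2}H^{-d/2}\,\big|\{\phi*\psi(\cdot/H)\}(0)\big| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $h_1=\lambda^{-1/(2s+d)}$ and $u_1=h_1^{s-\rho}$. Take $v=u_1$ if $\alpha>0$, and $v=1/2$ otherwise. Then $N\asymp u_1^{-\alpha_+}$, and so $u_1^2N\lesssim1$. Choose a nonzero $\psi\in C_c^\infty$, $\psi\ge0$, on whose support $\phi(-\cdot)$ has one sign and is bounded away from zero. Let $\beta_l=u_1N^{-1/2}\psi(x_l)$, and let $\mu$ be the measure with mass $\beta_l$ at $x_l$. Define $F$ by
\[
\F F(\omega)=\F\phi(\omega)\,\F\mu(\omega)\,1\{\|\omega\|\le1/h_1\}.
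\]
We have $E|\F\mu|^2=u_1^2\|\psi\|_2^2+u_1^2N|\F\psi|^2$, and $\F\psi$ decays rapidly. The expectations of the three terms in \eqref{cost} are therefore at most constant multiples of
\[
u_1^2h_1^{-2(s-\rho)}+1,\qquad u_1^2/v^2,\qquad\lambda u_1^2h_1^{2\rho+d}+1 ,
\]
and all three are bounded.

Next, $|F(0)-\phi*\mu(0)|\lesssim h_1^\rho\sum\beta_l$, so $|F(0)|\gtrsim\sum\beta_l$. Since $N\gtrsim1$, the Paley--Zygmund inequality shows that $\sum\beta_l\gtrsim u_1N^{1/2}$ with probability bounded away from zero. By Markov's inequality, the probability stays bounded away from zero if we also require \eqref{cost} with $C_1$ large. Lemma \ref{L:shift} gives $\mathcal R_n(1)\gtrsim u_1^{1-\alpha_+/2}$.

(ii) Let $\kappa=b^{-r/d}\lambda^{-\gamma/2}H^{-d/2}$, $f=\kappa\psi(\cdot/H)$ and $F=\phi*f$. Then $\|f\|_2^2\lesssim b^{-2r/d}\lambda^{-\gamma}$. Since $\F\phi$ is bounded, the first term in \eqref{cost} is $O(\kappa^2(H/\ell)^{-2s})=O(1)$. If $\alpha\le0$, then $\gamma=1$, and \eqref{cost} holds with all $\beta_l=0$.

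If $\alpha>0$, put $\delta_*=\lambda^{-\alpha/(2d+\alpha(2\rho+d))}$ and $v=\delta_*^{d/\alpha}$. Then $N\asymp\delta_*^{-d}$, and
\[
\delta_*^d/v^2=\lambda\delta_*^{2r}=\lambda^\gamma .
\]
Cover the support of $f$ by grid cubes of side $b^{1/d}\delta_*$, and let $\Omega$ be the event that $\{x_l\}$ is admissible for them. As in \eqref{adm}, $P(\Omega)\to1$. On $\Omega$, let $\beta_l=q_l(f)$ be the weights of Lemma \ref{L:int}. That lemma bounds the last two terms in \eqref{cost} by
\[
C\big(b\,\delta_*^d/v^2+b^{2r/d}\lambda\delta_*^{2r}\big)\|f\|_2^2\lesssim1 .
\]
Lemma \ref{L:shift} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}
Under Assumption \ref{A4}, for $u\le1/2$,
\begin{equation}\label{Vbound}
V(u)\lesssim u^{2-\alpha}\quad(\alpha>0),\qquad V(u)\lesssim u^2\log(1/u)\quad(\alpha\le0).
\end{equation}
For large $n$ we have $W\subset R_n$, $\delta\le b^{-1}$ and $u\le b^{-2}$. The first condition in \eqref{tune} holds because $(\lambda\delta^d)^{-1/2}=\delta^t$ and $t\le s$. If $\alpha>0$, then $\alpha(t-\rho)\le d$ gives $\delta^dV(u)/u^2\lesssim b^{-\alpha(s+1)}\to0$. If $\alpha\le0$, then $\delta^dV(u)/u^2\lesssim\delta^d\log\lambda\to0$. Proposition \ref{prop} and \eqref{Vbound} bound the risk by $b^C\delta^{(t-\rho)(1-\alpha_+/2)}=b^C\lambda^{-\gamma_0}$.

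If $t=s$, the lower bound is Lemma \ref{L:low}(i). Otherwise $t=\rho+d/\alpha$ and $\gamma_0=\gamma/2$. We then apply Lemma \ref{L:low}(ii) with $\ell=H=1$ and any $\psi$ such that $\phi*\psi(0)\ne0$. \qed

\section{Proof of Theorem \ref{thm:stretch}}

Here $\log\lambda\asymp\log n$ and $\lambda^{-\gamma/2}H^{-d/2}=h^s$. The lower bound follows from Lemma \ref{L:low}(ii) with $\psi(0)=1$, since $\{\phi*\psi(\cdot/H)\}(0)\to1$. We prove the upper bound.

\medskip\noindent(Step 1) \emph{Preliminaries.}
Since $\ell\ge1/h$ grows polynomially and $H=o(\ell)$, we have $W\subset R_n$ for large $n$. By \eqref{adm} we may condition on admissible sites. Put $u=b\lambda^{-1/2}\delta^{-\rho-d/2}$. The choice of $\delta$ gives
\[
\delta\ge\delta_0,\qquad u\to0,\qquad \delta^du^{-\alpha_+}\le b^{-d},\qquad u^2\delta^{-d}\le b^C\lambda^{-\gamma}.
\]
By \eqref{Vbound}, $\delta^dV(u)/u^2\to0$, so $\xi(x)/u\to0$ in probability as in Appendix \ref{app:A}. We use \eqref{dec} with the trend $m(\cdot/\ell)$ and with $\mu_u=0$. As before, $Z_\eps(x)$ has variance $O(u^2/b)$, and the first term of $D(x)$ has variance $O(\delta^du^2/b)$.

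Define
\[
\mathcal M[f](x)=\med_j\{f(x)-\Delta^p_{y_j}f(x)\},\qquad G(x)=K_H*\phi(-x).
\]
The estimator is $\delta^{-d}\int G\,\mathcal M[Z]$. We have $\|G\|_1\lesssim1$ and $\|G\|_2^2\lesssim H^{-d}$, and $\int_{\|x\|>H+b}|G|$ is negligible. The map $\mathcal M$ is odd, and
\begin{equation}\label{lip}
|\mathcal M[f]-\mathcal M[f']|(x)\le2^p\max_{1\le j\le b,\,1\le k\le p}|f-f'|(x-ky_j).
\end{equation}

\medskip\noindent(Step 2) \emph{The trend.}
Since $[m(\cdot/\ell)]_s\le M\ell^{-s}$, the bound \eqref{Zm} gives
\[
\mathcal M[Z]=Z_m+\mathcal M[\xi+Z_\eps+D]+O(\ell^{-s}b^s\delta^{s-\rho}).
\]
The remainder contributes $O(\ell^{-s}b^s\delta^{s-r})$ to the estimator. This is $O(b^sh^s)$, by $\lambda^{-1/d}\le\delta\le1$ and the assumptions on $H$. Moreover, $\delta^{-d}\int GZ_m=K_H*K_\delta*m^\flat(0)=m(0)+O(h^s)$.

\medskip\noindent(Step 3) \emph{The random part.}
Define $Z_\eps'$ and $D'$ by truncating $w$ and $\phi$ at radius $b$ in $Z_\eps$ and in the first term of $D$, and by dropping the second term of $D$. By \eqref{lip} and exponential decay, this changes $\int G\,\mathcal M[\xi+Z_\eps+D]$ negligibly in mean. Write the resulting integral as $J_1+J_2$, where
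\[
J_1=\int G\,\mathcal M[\xi+Z_\eps'],\qquad J_2=\int G\,\{\mathcal M[\xi+Z_\eps'+D']-\mathcal M[\xi+Z_\eps']\}.
\]
Both are odd functions of $(L,\eps)$, whose law is symmetric, so both are centered. We show that their variances are $O(b^C\delta^du^2H^{-d})$.

By \eqref{lip}, the expression in braces has second moment $O(\delta^du^2)$. Its values at points more than $Cb$ apart are independent. Hence $\Var(J_2)\lesssim b^d\|G\|_2^2\,\delta^du^2$.

For $J_1$, first condition on $L$. Let $Q(i)$ be the grid cube of a selected site $X_i$. By \eqref{lip} and Lemma \ref{L:int}(ii), the Lipschitz constant of $J_1$ in $\eps_i$ is at most
\[
C\sum_{j,k}\int_{Q(i)}\int|G(x)|\,|w(x-ky_j-y)|\,dx\,dy .
\]
The Efron--Stein, Cauchy--Schwarz and Young inequalities give
\[
\Var(J_1\mid L)\lesssim b^2\delta_0^d\|G\|_2^2\|w\|_1^2\lesssim b\,\delta^du^2H^{-d}.
\]

It remains to bound the variance of $E[J_1\mid L]$. The variable $\mathcal M[\xi](x)$ is the median of $b$ independent variables. For $y\ge2^pu$, each of them exceeds $y$ in absolute value with probability at most $\min(1/8,Cy^{-2})$. Therefore
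\[
P(|\mathcal M[\xi](x)|>y)\le\min(1/2,4Cy^{-2})^{b/2},
\]
and $E\,\mathcal M[\xi](x)^2\lesssim u^2$. By \eqref{lip}, the same bound holds for $\mathcal M[\xi+Z_\eps'](x)$. The field $E[\mathcal M[\xi+Z_\eps'](x)\mid L]$ has dependence range $O(b\delta)$. So $\Var(E[J_1\mid L])\lesssim(b\delta)^du^2H^{-d}$.

Altogether, $\delta^{-d}E|J_1+J_2|\lesssim b^C(u^2\delta^{-d}H^{-d})^{1/2}\lesssim b^Ch^s$, which completes the proof. \qed

\section{Technical tools}\label{app:tools}

\begin{lemma}\label{L:ker}
Under Assumption \ref{A3}(ii), for every multi-index $\beta$ and real $\omega$,
\[
|\partial^\beta\{(\F\phi)^{\pm1}\}(\omega)|\lesssim(1+\|\omega\|)^{\mp r-|\beta|}.
\]
Moreover, $\phi\in\Cs^\rho$ and $|\phi(x)|\lesssim e^{-c\|x\|}$. For $\delta\le1$, the function $w$ in \eqref{w} satisfies
\[
\|w\|_1\lesssim\delta^{-\rho},\qquad\|w\|_2\lesssim\delta^{-\rho-d/2},\qquad|w(x)|\lesssim\delta^{-r}e^{-c\|x\|}.
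\]
\end{lemma}

\begin{proof}
The derivative bounds are Cauchy's estimates on polydiscs of radius $c(1+\|\omega\|)$. Fourier inversion gives
\[
\|\Delta_y^p\phi\|_\infty\lesssim\int\min(1,\|y\|\|\omega\|)^p\|\omega\|^{-d-\rho}d\omega\lesssim\|y\|^\rho .
\]
The exponential bounds follow by shifting the contour in the inversion formula to $\R^d+\ii cx/\|x\|$. Here we use that $r>d$, and that $\F K$ is entire and decays rapidly on horizontal strips.

The Fourier transform of $w(\delta\,\cdot)$ is $\F K(\omega)/\F\phi(\omega/\delta)$. Since $r>d$, its derivatives of order at most $d$ have $L^2$ norm $O(\delta^{-r})$. Hence $\|(1+\|\cdot\|)^dw(\delta\,\cdot)\|_2\lesssim\delta^{-r}$, which implies both norm bounds.
\end{proof}

\begin{lemma}\label{L:int}
Let $W$ be a finite union of cubes from a grid of side $\delta_0\le1$. Let $\Pi$ be the interpolation operator of an admissible set, with selected points $x_i$ lying in cubes $Q(i)$. The following bounds hold with constants independent of $W$, $\delta_0$ and the points.
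\begin{itemize}
\item[(i)] $\sup_W|\Pi f-f|\lesssim\delta_0^s[f]_s$ for $f\in\Cs^s$.
\item[(ii)] For $f\in L^2$, define weights by $\int_Wf\,\Pi v=\sum_iq_i(f)v(x_i)$ for all functions $v$. Then $|q_i(f)|\lesssim\int_{Q(i)}|f|$ and $\sum_iq_i(f)^2\lesssim\delta_0^d\|f\|_2^2$.
\item[(iii)] $\big\|\sum_iq_i(f)\phi(x_i-\cdot)-\int_Wf(x)\phi(x-\cdot)dx\big\|_2\lesssim\delta_0^r\|f\|_2$. The same holds with $\phi(-\cdot)$ in place of $\phi$.
\end{itemize}
\end{lemma}

\begin{proof}
On each cube $Q$, the operator $\Pi$ is uniformly bounded in supremum norm and reproduces polynomials of degree less than $p$. So $\sup_Q|\Pi f-f|$ is at most a constant times the uniform distance from $f$ to these polynomials on $Q$. By Whitney's inequality \cite{Br}, that distance is at most $C\sup_{\|y\|\le\sqrt d\delta_0}\|\Delta^p_yf\|_\infty$. This proves (i). Part (ii) follows from the boundedness of the Lagrange polynomials and the Cauchy--Schwarz inequality.

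Since $d/2<r<p$, the Bramble--Hilbert lemma, including its fractional form \cite{DS}, and the Sobolev embedding bound the same distance by $C\delta_0^{r-d/2}|f|_{H^r(Q)}$. Here $|\cdot|_{H^r(Q)}$ is the Sobolev--Slobodeckij seminorm. Squaring and summing over the cubes gives, for $v\in L^2$,
\[
\|1_W\{\Pi(\phi*v)-\phi*v\}\|_2\lesssim\delta_0^r\|\phi*v\|_{H^r}\lesssim\delta_0^r\|v\|_2 .
\]
Pair this with $f$ and take the supremum over $\|v\|_2\le1$ to obtain (iii).
\end{proof}

\begin{lemma}\label{L:cheb}
We have $\sum_ja_j=1$, $\sum_ja_j\varsigma_j^{2k}=0$ for $1\le k\le b$, and $\sum_j|a_j|\le9$.
\end{lemma}

\begin{proof}
The $a_j$ are the values at zero of the Lagrange polynomials for the nodes $\varsigma_j^2$, which gives the identities. The nodes are the extreme points of the Chebyshev polynomial $T_b$, transplanted to $[b^{-2},1]$. Both its values $\pm1$ at the nodes and the $a_j$ alternate in sign. Interpolating this polynomial therefore gives
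\[
\sum_j|a_j|=T_b\Big(\frac{b^2+1}{b^2-1}\Big)\le\Big(\frac{b+1}{b-1}\Big)^b\le9 .\qedhere
\]
\end{proof}

\end{document}
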